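\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\pa}{\partial}
\newcommand{\End}{\operatorname{End}}
\title{Cuspidal Modules for Vector Fields on a Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Billig's classification of jet modules for the Lie algebra of vector fields on a torus to all modules with bounded weight multiplicities. No action of the algebra of functions is assumed, and the Cartan subalgebra need not act semisimply. The answer is given in terms of finite-dimensional representations of one explicit associative algebra.
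\end{abstract}

\section{Introduction}

Let $W_n$ be the Lie algebra of vector fields on an $n$-dimensional torus, and let $A$ be the algebra of Fourier polynomials. Billig \cite{B} classified the weight $W_n$-modules that carry a compatible action of $A$ and are free of finite rank over it. These jet modules correspond to finite-dimensional modules for the Lie algebra $W_n^+$ of polynomial vector fields vanishing at the origin.

Jet modules are \emph{cuspidal}: their weight multiplicities are bounded. However, subquotients and extensions of jet modules often admit no action of $A$. Our aim is to remove this action from the hypotheses and to describe the whole category of cuspidal modules. Here is the simplest case of the result.

\begin{thm}
Let $\lambda\in\C\setminus\Z$. Indecomposable cuspidal weight $W_1$-modules with weights in $\lambda+\Z$ are in bijection with indecomposable finite-dimensional modules $N$ for the subalgebra $H_1\subset\cU(W_1^+)$ generated by the Taylor coefficients of
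$$F(u)=\exp\Big(-u\,z\frac{d}{dz}\Big)\Big(1+\sum_{b\ge1}\frac{(e^u-1)^b}{b!}\,z^b\frac{d}{dz}\Big).$$
On every such $N$ the series $F$ defines an entire function. All weight spaces of the corresponding $W_1$-module are copies of $N$, and $e^{sx}\frac{d}{dx}$ acts from weight $\mu$ to weight $\mu+s$ by
$$\mu\,F\big(\log(\mu+s)-\log\mu\big).$$
\end{thm}

We prove this for every $n$, as an equivalence of categories, and for generalized weight modules. In particular, the categories attached to the non-integral cosets of weights are all equivalent. We also treat the integral coset. There a module is given by $N$ together with a factorization of one linear map between finite-dimensional spaces. As in \cite{B}, the outcome is a reduction to a finite-dimensional problem. A list of indecomposables cannot be expected, since the problem is wild already for $n=1$ \cite{G}.

Simple cuspidal modules were classified by Mathieu \cite{M} for $n=1$ and by Billig and Futorny \cite{BF} in general. For $n=1$, indecomposable modules of small length were studied by Feigin and Fuchs \cite{FF}, Martin and Piard \cite{MP}, and Conley \cite{C}. The generalizations of \cite{B} to other varieties, such as \cite{BIN} and \cite{BR}, keep the action of functions. The strongest result known to us on arbitrary cuspidal modules is the theorem of \cite{BF} that a cuspidal weight module with $W_nM=M$ is a quotient of a jet module. It does not describe the quotients or the maps between them, and it is our starting point.

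The algebra $H_n$ is not new. We show that it coincides with an algebra introduced by Zhao and Liu \cite{ZL} to describe Whittaker modules for vector fields on the \emph{affine space}. In \cite{LZ} they used it for certain weight modules over that Lie algebra, by localizing at the constant vector fields. On a torus these fields span the Cartan subalgebra, and we need a different argument. Our main tool is a density property (Lemma \ref{dense}), which combines polynomiality of jet modules with a limit in the style of the Lie--Trotter product formula. The description of the integral coset follows the pattern of the gluing construction of MacPherson and Vilonen \cite{MV}.

Section 1 collects the facts we need on jet modules. In Section 2 we define $H_n$ and state the main theorems. Section 3 contains the classification away from the zero weight, apart from one step which is postponed to Section 4. The zero weight space is treated in Section 5.

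\section{Jet modules and $A$-covers}

We use multi-index notation, and $\epsilon_1,\dots,\epsilon_n$ is the standard basis of $\C^n$. Products, quotients and exponentials of $n$-tuples are taken componentwise, except that $sx$, $sz$ and $uE$ in an exponent denote dot products.

Absorbing $2\pi i$ into the coordinates, we give $A$ the basis $e^{sx}$, $s\in\Gamma=\Z^n$. Then $W=W_n$ has the basis $d_j(s)=e^{sx}\,\pa/\pa x_j$, and
\begin{equation}\label{br}
[d_i(s),d_j(t)]=t_i\,d_j(s+t)-s_j\,d_i(s+t).
\end{equation}
We call a $W$-module \emph{cuspidal} if $M=\bigoplus_{\mu\in\C^n}M_\mu$, where the dimensions of the $M_\mu$ are bounded and each $d_j(0)-\mu_j$ is nilpotent on $M_\mu$. These nilpotent parts define commuting endomorphisms $\eta_1,\dots,\eta_n$ of the module $M$. It is a \emph{weight module} if they vanish.

A cuspidal module splits according to the cosets of $\Gamma$. We fix a coset $\Lambda$ and let $\cC_\Lambda$ be the category of cuspidal modules with weights in $\Lambda$. Put $\Lambda^\times=\Lambda\setminus\{0\}$. This set is Zariski dense in $\C^n$.

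A complex linear change of the coordinates $x$ preserves \eqref{br} and replaces $\Gamma$ by the group generated by another basis of $\C^n$. Since $\Gamma\cup\Lambda$ is countable, we may and do assume that
\begin{equation}\label{gen}
\text{all coordinates of every non-zero vector of }\Gamma\cup\Lambda\text{ are non-zero.}
\end{equation}
For $n=1$ we keep $\Gamma=\Z$.

Let $\fw=\operatorname{Der}\C[z_1,\dots,z_n]$ and $\pa_j=\pa/\pa z_j$. The subalgebra $L=W_n^+$ is spanned by the $z^\beta\pa_j$ with $\beta\ne0$. Its generating series
$$D_j(s)=(e^{sz}-1)\pa_j=\sum_{\beta\neq0}\frac{s^\beta}{\beta!}\,z^\beta\pa_j$$
satisfy
\begin{equation}\label{DD}
[D_i(s),D_j(t)]=t_i\big(D_j(s+t)-D_j(t)\big)-s_j\big(D_i(s+t)-D_i(s)\big).
\end{equation}
On a finite-dimensional $L$-module, $z^\beta\pa_j$ vanishes unless $|\beta|-1$ is a difference of two eigenvalues of $\sum z_i\pa_i$. Thus $D_j(s)$ acts by a polynomial in $s$.

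Let $\cL$ be the category of finite-dimensional $L$-modules equipped with $n$ commuting nilpotent module endomorphisms $\eta_1,\dots,\eta_n$. For $U\in\cL$, the \emph{jet module} $J(U)\in\cC_\Lambda$ has a copy of $U$ in each weight $\mu\in\Lambda$, and $d_j(s)$ acts from weight $\mu$ to weight $\mu+s$ by
\begin{equation}\label{jet}
\mu_j+\eta_j+D_j(s).
\end{equation}
An action of $A$ on a $W$-module is \emph{compatible} if $\xi(fv)=\xi(f)v+f(\xi v)$ for $\xi\in W$, $f\in A$. Shifts of the weight give such an action on $J(U)$.

We will use the following known results.

\begin{itemize}
\item[(F1)] \cite[Theorem 3]{B}. A weight module in $\cC_\Lambda$ with a compatible action of $A$ is isomorphic, together with this action, to some $J(U)$ with $\eta=0$.

\item[(F2)] \cite[Section 3]{BF}. Fix $j$. By \eqref{gen}, the $d_j(s)$ span a solenoidal subalgebra in the sense of \cite{BF}. Its \emph{differentiators of order $m$} are
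$$\sum_{a=0}^m(-1)^a\binom ma d_j(s-ah)\,d_j(t+ah),\qquad s,t,h\in\Gamma.$$
Each weight module in $\cC_\Lambda$ is annihilated by all differentiators of sufficiently large order. For $m\ge2$, a differentiator of order $4m$ is a linear combination of products of two differentiators of order $m$.

\item[(F3)] \cite[Section 4]{BF}. For a $W$-module $M$, let the \emph{$A$-cover} $\widehat M\subset\operatorname{Hom}(A,M)$ be the span of the maps $\psi(\xi,v):f\mapsto(f\xi)v$, where $\xi\in W$, $v\in M$. It is a quotient of the $W$-module $W\otimes M$ and has the compatible action $f\psi(\xi,v)=\psi(f\xi,v)$. Evaluation at $1$ is a homomorphism $\widehat M\to M$ with image $WM$.

\item[(F4)] \cite[Lemma 4.5]{XL}. Suppose that the $z_i\pa_i$ are simultaneously diagonalizable on a $\fw$-module, with bounded multiplicities. Then there is an $m$ such that the module is annihilated by
$$\sum_{a=0}^m(-1)^a\binom ma\big(z^{\alpha+(m-a)\epsilon_l}\pa_i\big)\big(z^{\beta+a\epsilon_l}\pa_j\big)\qquad\text{for all }\alpha,\beta,i,j,l.$$

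\item[(F5)] \cite{RSS}, \cite{DZ}. For $n\ge2$ every central extension of $W_n$ splits. The universal central extension of $W_1$ is the Virasoro algebra.
\end{itemize}

The next lemma is the covering theorem of \cite{BF}. We check that their argument allows $\eta\ne0$. We write $M^W$ for the space of invariants of $M$.

\begin{lemma}\label{cover}
Let $M\in\cC_\Lambda$.

{\rm(a)} If $M$ has a compatible action of $A$, then $M$ is a jet module.

{\rm(b)} There is a homomorphism from a jet module to $M$ with image $WM$. This image contains $M_\mu$ for all $\mu\ne0$.

{\rm(c)} If $M^W=0$, then $M$ embeds into a jet module.
\end{lemma}

\begin{proof}
(a) The $\eta_j$ commute with $A$ and $W$. Hence the operators $d_j(s)-e^{sx}\eta_j$ satisfy \eqref{br} and define a weight module with a compatible action of $A$. Let $U$ be the $L$-module given by (F1). The $\eta_j$ commute with the operators $D_j(s)$ on $U$, and the original action is \eqref{jet}.

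(b) The powers of the ideal $(\eta_1,\dots,\eta_n)$ give a finite filtration of $M$ whose quotients are weight modules. By (F2) and induction on its length, the differentiators of some order $m$ annihilate $M$, for all $j$.

The generalized weight space $\widehat M_\nu$ is the sum of the finite-dimensional spaces $P_j(\kappa)=\psi(d_j(\nu-\kappa),M_\kappa)$, $\kappa\in\Lambda$. For $v\in M_\kappa$ we have
$$\sum_{a=0}^m(-1)^a\binom ma\psi\big(d_j(\nu-\kappa-ah),d_j(ah)v\big)=0,$$
because the value of the left side at any $e^{rx}$ is a differentiator applied to $v$. If $\kappa\ne0$, then $d_j(0)$ is invertible on $M_\kappa$. So $M_\kappa\subset WM$, and $P_j(\kappa)\subset\sum_{a=1}^mP_j(\kappa+ah)$.

Write $\kappa=\lambda+\sum k_i\gamma_i$, where $\lambda\in\Lambda$ is fixed and $\{\gamma_i\}$ is a basis of $\Gamma$. If some $|k_i|>m$, then for one of the choices $h=\pm\gamma_i$ all the points $\kappa+ah$, $1\le a\le m$, have a smaller value of $\sum|k_i|$. Hence finitely many $P_j(\kappa)$ span $\widehat M_\nu$. The action of $A$ shows that $\dim\widehat M_\nu$ does not depend on $\nu$. Now apply (a) and (F3).

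(c) The graded dual $M^\vee\in\cC_{-\Lambda}$ satisfies $WM^\vee=M^\vee$, so it is a quotient of a jet module. The graded dual of a jet module has a compatible action of $A$, and is a jet module by (a).
\end{proof}

\section{The algebra $H_n$}

Put $E_i=z_i\pa_i$ and $(1+s)^{-E}=\exp\big(-\sum_i\log(1+s_i)E_i\big)$.

\medskip
\noindent{\bf Definition.} $H=H_n$ is the unital subalgebra of the enveloping algebra $\cU(L)$ generated by the coefficients of the series
\begin{equation}\label{f}
f_j(s)=(1+s)^{-E}\big(1+D_j(s)\big),\qquad j=1,\dots,n.
\end{equation}
We denote by $\cH$ the category of finite-dimensional $H$-modules equipped with $n$ commuting nilpotent module endomorphisms $\eta_1,\dots,\eta_n$.

\medskip
Every object of $\cL$ becomes an object of $\cH$ by restriction. We need two other forms of the series \eqref{f}:
$$F_j(u)=f_j(e^u-1)\in H[[u]],\qquad k_j(s,p)=p_j\,f_j(s/p)\in H[p_1^{\pm1},\dots,p_n^{\pm1}][[s]].$$
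Shifts of $p$ by formal variables are understood as Taylor expansions.

\begin{lemma}\label{ident}
The following identities hold:
\begin{gather}
e^{-vE}\big(e^{u_j}+D_j(e^v-e^u)\big)e^{uE}=e^{u_j}F_j(v-u),\label{gauge}\\
f_j(0)=1,\qquad \frac{\pa f_j}{\pa s_j}(0)=0,\label{norm}\\
k_i(s,p+t)k_j(t,p)-k_j(t,p+s)k_i(s,p)=t_i\,k_j(s+t,p)-s_j\,k_i(s+t,p).\label{rel}
\end{gather}
\end{lemma}

\begin{proof}
Since $[E_i,z^\beta\pa_j]=(\beta_i-\delta_{ij})z^\beta\pa_j$, we have $e^{-uE}D_j(s)e^{uE}=e^{u_j}D_j(se^{-u})$. This gives \eqref{gauge}. The equalities \eqref{norm} are read off from \eqref{f}.

It is enough to prove \eqref{rel} at $p=(1,\dots,1)$, since we may then replace $s,t$ by $s/p,t/p$ and multiply by $p_ip_j$. By \eqref{gauge},
$$k_i(s,1+t)=(1+s+t)^{-E}\big(1+t_i+D_i(s)\big)(1+t)^E.$$
So the left side of \eqref{rel} is $(1+s+t)^{-E}$ times
$$\big(1+t_i+D_i(s)\big)\big(1+D_j(t)\big)-\big(1+s_j+D_j(t)\big)\big(1+D_i(s)\big).$$
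By \eqref{DD} this equals $t_i(1+D_j(s+t))-s_j(1+D_i(s+t))$.
\end{proof}

Let $Q$ be the $\fw$-module generated by a vector $q$ with the relations $\pa_iq=q$. The algebra studied in \cite{ZL} and \cite{LZ} is $\End_\fw(Q)^{\rm op}$.

\begin{lemma}\label{whit}
$H\cong\End_\fw(Q)^{\rm op}$.
\end{lemma}

\begin{proof}
The module $Q$ is free over $\cU(L)$ with generator $q$. So the right side is the subalgebra $H'$ of all $y\in\cU(L)$ with $\pa_iyq=yq$ for every $i$. The series $(1+D_j(s))q=(e^{sz}\pa_j)q$ has eigenvalue $1+s_i$ for $\pa_i$. Since $\pa_iE_l=(E_l+\delta_{il})\pa_i$, the series $f_j(s)q$ has eigenvalue $1$. Thus $H\subset H'$.

By \eqref{f}, $L\subset\C[E]H$. Also $z^\beta\pa_j\,\C[E]=\C[E]\,z^\beta\pa_j$. So $\C[E]H$ is a left ideal containing $1$, and it equals $\cU(L)$. Write a non-zero $y\in H'$ as $\sum E^\gamma h_\gamma$ with $h_\gamma\in H$, and take $h_\gamma\ne0$ with $|\gamma|$ maximal. Then $\prod_i(\pa_i-1)^{\gamma_i}yq=\gamma!\,h_\gamma q\ne0$. This forces $\gamma=0$, so $y\in H$.
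\end{proof}

We can now state the main results. The first one implies that formal solutions of \eqref{norm} and \eqref{rel} in matrices always converge.

\begin{theorem}\label{T1}
Let $N$ be a finite-dimensional space. Every solution of \eqref{norm} and \eqref{rel} with $f_j(s)\in\End(N)[[s]]$ defines an $H$-module structure on $N$. Every object of $\cH$ is a quotient of the restriction of an object of $\cL$.
\end{theorem}

On $U\in\cL$ the function $F_j(u)=e^{-uE}(1+D_j(e^u-1))$ is entire. By Theorem \ref{T1}, the same is true on every $N\in\cH$. Choose arbitrary values of $\log\mu_i$ for all $\mu\in\Lambda^\times$, and set
$$\ell(\mu)_i=\log\mu_i+\log(1+\eta_i/\mu_i).$$
For $\mu,\nu\in\Lambda^\times$ define operators on $N$ by
\begin{equation}\label{K}
K_j(\nu,\mu)=(\mu_j+\eta_j)\,F_j\big(\ell(\nu)-\ell(\mu)\big).
\end{equation}
The expansions in the nilpotent operators $\eta_i$ are finite.

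\begin{theorem}\label{T2}
{\rm(a)} For every $M\in\cC_\Lambda$ there exist $N\in\cH$ and isomorphisms $M_\mu\cong N$, $\mu\in\Lambda^\times$, under which $d_j(\nu-\mu):M_\mu\to M_\nu$ becomes $K_j(\nu,\mu)$ for all $\mu,\nu\in\Lambda^\times$.

{\rm(b)} Let $N,N'\in\cH$, and let $\varphi_\mu:N\to N'$, $\mu\in\Lambda^\times$, be linear maps with $\varphi_\nu K_j(\nu,\mu)=K_j(\nu,\mu)\varphi_\mu$ for all $j,\mu,\nu$. Then the $\varphi_\mu$ are all equal to one morphism of $\cH$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\Lambda\ne\Gamma$. For $N\in\cH$, the operators \eqref{K} make $M(N)=\bigoplus_{\mu\in\Lambda}N$ a $W$-module, and $N\mapsto M(N)$ is an equivalence of categories $\cH\to\cC_\Lambda$. The module $M(N)$ is a weight module if and only if $\eta=0$. It is a jet module if and only if $N$ is the restriction of an object of $\cL$.
\end{theorem}

The remaining case $\Lambda=\Gamma$ is Theorem \ref{T4} in Section 5.

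\section{Structure of cuspidal modules}

In this section we assume Theorem \ref{T1}. Its proof in Section 4 does not use the present section.

Let $S=\C[\eta_1,\dots,\eta_n]/(\eta_1,\dots,\eta_n)^k$, with $k$ so large that $S$ acts on the modules under consideration. Entire functions can be evaluated at points of $S^n$. On $U\in\cL$, \eqref{gauge} is an identity of entire functions, so it holds for all $u,v\in S^n$. Put $g(\mu)=e^{\ell(\mu)E}\in\End(U)$. Since $e^{\ell(\mu)}=\mu+\eta$, we obtain
\begin{equation}\label{Kjet}
K_j(\nu,\mu)=g(\nu)^{-1}\big(\mu_j+\eta_j+D_j(\nu-\mu)\big)\,g(\mu).
\end{equation}
Thus a change of basis in each non-zero weight space brings the action on $J(U)$ to the form \eqref{K}.

For $N\in\cH$, let $B\subset\End(N)$ be the algebra generated by the images of $H$ and $S$. For $\mu,\nu\in\Lambda^\times$, let $R(\nu,\mu)\subset\End(N)$ be the $S$-span of all products
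\begin{equation}\label{path}
K_{j_m}(\nu,\kappa_{m-1})\cdots K_{j_2}(\kappa_2,\kappa_1)K_{j_1}(\kappa_1,\mu),\qquad m\ge1,\quad\kappa_a\in\Lambda^\times.
\end{equation}

\begin{lemma}\label{dense}
$R(\nu,\mu)=B$ for all $\mu,\nu\in\Lambda^\times$.
\end{lemma}

\begin{proof}
The statement passes to quotients, so by Theorem \ref{T1} we may take $N=U\in\cL$. Write $R=R(\nu,\mu)$. The values of an entire function and its Taylor coefficients at $0$ span the same subspace of $\End(U)$, and this subspace contains the values of all its derivatives. Hence $R\subset B$, and $B$ is generated over $S$ by the values of the $F_j$.

By \eqref{Kjet}, the product \eqref{path} equals
\begin{equation}\label{poly}
g(\nu)^{-1}\,\Pi_m\cdots\Pi_1\,g(\mu),\qquad \Pi_a=(p_{a-1})_{j_a}+D_{j_a}(p_a-p_{a-1}),
\end{equation}
where $p_0=\mu+\eta$, $p_m=\nu+\eta$, and $p_a=\kappa_a+\eta$ for $0<a<m$. This is a polynomial in $\kappa_1,\dots,\kappa_{m-1}$. Since $\Lambda^\times$ is Zariski dense, its coefficients lie in $R$. As $R$ is an $S$-module, \eqref{poly} lies in $R$ for arbitrary $p_1,\dots,p_{m-1}\in S^n$. Take $p_a=e^{u_a}$ with $u_a\in S^n$, apply \eqref{gauge}, and cancel the invertible factors from $S$. We find that
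\begin{equation}\label{sum}
F_{j_m}(w_m)\cdots F_{j_1}(w_1)\in R\qquad\text{if }w_a\in S^n\text{ and }\sum_a w_a=\ell(\nu)-\ell(\mu).
\end{equation}

It remains to remove the condition on the sum. Let $P$ be any product of values $F_{j_a}(w_a)$, possibly empty, and put $w=\ell(\nu)-\ell(\mu)-\sum w_a$. Denote the components of $w$ by $\tau_1,\dots,\tau_n\in S$. By \eqref{sum}, for every integer $b\ge1$,
$$P\;F_1\Big(\frac{\tau_1}{b}\epsilon_1\Big)^b\cdots F_n\Big(\frac{\tau_n}{b}\epsilon_n\Big)^b\in R.$$
By \eqref{norm}, $F_j(\tau_j\epsilon_j/b)=1+O(b^{-2})$, so these operators tend to $P$ as $b\to\infty$. The subspace $R$ of the finite-dimensional space $\End(U)$ is closed. Therefore $P\in R$, and $B\subset R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) By Lemma \ref{cover}(b) there is a homomorphism $J(U)\to M$ which is onto in all non-zero weights. Let $I$ be its kernel, and put $V_\mu=g(\mu)^{-1}I_\mu\subset U$ for $\mu\in\Lambda^\times$. These subspaces are $S$-stable, and $K_j(\nu,\mu)V_\mu\subset V_\nu$ by \eqref{Kjet}. Lemma \ref{dense} gives $BV_\mu\subset V_\nu$ for all $\mu,\nu$. Since $1\in B$, all the $V_\mu$ are equal to one $B$-submodule $V$. We take $N=U/V$.

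(b) Since $K_j(\mu,\mu)=\mu_j+\eta_j$, each $\varphi_\mu$ is $S$-linear. Regard $\varphi_\mu$ as an endomorphism of $N\oplus N'$ which vanishes on $N'$. By Lemma \ref{dense} for $N\oplus N'$, we have $\varphi_\nu y=y\varphi_\mu$ for all $y\in B$. The case $y=1$ gives $\varphi_\nu=\varphi_\mu$, and then this map commutes with $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $\Lambda^\times=\Lambda$. For $U\in\cL$, formula \eqref{Kjet} shows that $M(U)$ is a module isomorphic to $J(U)$. By Theorem \ref{T1}, every $M(N)$ is a quotient of some $M(U)$, and so is a module. The functor is essentially surjective by Theorem \ref{T2}(a) and fully faithful by Theorem \ref{T2}(b). The last two claims follow from $K_j(\mu,\mu)=\mu_j+\eta_j$ and $J(U)\cong M(U)$.
\end{proof}

Let $\Omega_{\mathbf 1}$ be the category of $\fw$-modules on which the operators $\pa_i-1$ are locally nilpotent and have a finite-dimensional common kernel. By \cite[Section 4.3]{ZL} it is equivalent to the category of finite-dimensional $\End_\fw(Q)^{\rm op}$-modules. Lemma \ref{whit} now links the torus with the affine space.

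\begin{cor}
For every $\Lambda\ne\Gamma$, the category of cuspidal weight $W_n$-modules with weights in $\Lambda$ is equivalent to the Whittaker category $\Omega_{\mathbf 1}$.
\end{cor}

\noindent{\bf Example.} Let us see how a family of modules of length two (cf.\ \cite{FF}, \cite{MP}) fits in. Take $n=1$, $\Lambda\ne\Z$, $\eta=0$, and let $\theta\ne0$ be a nilpotent $2\times2$ matrix. For $f=1+\phi(s)\theta$, relation \eqref{rel} is linear in $\phi$, and $s$, $s/(1+s)$, $\log(1+s)$ are solutions. Taking \eqref{norm} into account, we get
$$f(s)=1+\Big(as+\frac{bs}{1+s}-(a+b)\log(1+s)\Big)\theta,\qquad[a:b]\in\mathbb P^1.$$
These $H_1$-modules are indecomposable and pairwise non-isomorphic.

Suppose that one of them comes from an $L$-module. The character $E_1\mapsto c$ of $L$ gives $f=(1+s)^{-c}(1+cs)$, which equals $1$ only for $c=0,1$. So the eigenvalues of $E_1$ are $\{0,0\}$, $\{1,1\}$ or $\{0,1\}$. In the first two cases only $E_1$ acts non-trivially, and in the third only $E_1$ and $z^2\pa$. Formula \eqref{f} then gives $[a:b]=[1:0]$, $[0:1]$ and $[1:-1]$ respectively. Thus only three members of the family are jet modules.

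\section{Finite-dimensional $H_n$-modules}

We now prove Theorem \ref{T1}. The construction is a formal version of the $A$-cover. For simple modules, a covering argument based on (F4) appears in \cite{ZL}.

Let $f_j(s)\in\End(N)[[s]]$ satisfy \eqref{norm} and \eqref{rel}. We will construct a finite-dimensional $L$-module $U$ and a surjection $\pi:U\to N$ which intertwines the series \eqref{f} on $U$ with the given series on $N$. Every endomorphism of $N$ commuting with the $f_j(s)$ will act on $U$ in a natural way. This proves both statements of the theorem.

\medskip
\emph{Step 1: a representation of $\fw$.} For $\varphi\in N[p_1^{\pm1},\dots,p_n^{\pm1}]$ set
\begin{equation}\label{X}
(X_j(s)\varphi)(p)=k_j(s,p-s)\,\varphi(p-s).
\end{equation}
The coefficients of $X_j(s)$ are differential operators in $p$, and
\begin{equation}\label{XX}
(X_i(s)X_j(t)\varphi)(p)=k_i(s,p-s)\,k_j(t,p-s-t)\,\varphi(p-s-t).
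\end{equation}
Relation \eqref{rel}, with $p-s-t$ in place of $p$, gives
$$[X_i(s),X_j(t)]=t_iX_j(s+t)-s_jX_i(s+t).$$
Hence $e^{sz}\pa_j\mapsto X_j(s)$ defines a representation of $\fw$. By \eqref{norm}, $\pa_j$ acts as $p_j$, and $z_j\pa_j$ acts as $-1-p_j\,\pa/\pa p_j$. The weight spaces are therefore the spaces $p^\gamma N$, $\gamma\in\Z^n$, and (F4) applies. In terms of generating series it says that, for some $m$,
$$\Big(\frac{\pa}{\pa s_l}-\frac{\pa}{\pa t_l}\Big)^mX_i(s)X_j(t)=0\qquad\text{for all }i,j,l.$$
Apply this to a constant $\varphi$ in \eqref{XX} and substitute $p=1+s+t$. This substitution commutes with $\pa/\pa s_l-\pa/\pa t_l$. In the variables $r=s+t$ and $t$ we conclude that
\begin{equation}\label{G}
G_{ij}(r,t)=k_i(r-t,1+t)\,f_j(t)
\end{equation}
is a polynomial in $t$ with coefficients in $\End(N)[[r]]$.

\medskip
\emph{Step 2: the module $U$.} Put $p=1+r$. The same differential operators \eqref{X} define an action of $\fw$ on $N[[r]]$. Restrict it to $L$ and twist it by the character ``divergence at the origin''. For this action of $L$,
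\begin{equation}\label{tw}
D_j(s)=X_j(s)-p_j+s_j,\qquad E_j=-p_j\frac{\pa}{\pa p_j}.
\end{equation}
Let $U\subset N[[r]]$ be the span of the coefficients of the monomials $t^\beta$ in all the series
$$\psi_i(t,v)=k_i(r-t,1+t)\,v,\qquad v\in N,\quad i=1,\dots,n.$$
We have $\psi_i(t,v)=G_{i1}(r,t)f_1(t)^{-1}v$. So $U$ lies in the sum of the images of $N$ under the finitely many coefficients of the polynomials $G_{i1}$, and $\dim U<\infty$.

Relation \eqref{rel} gives
\begin{align*}
X_j(s)\psi_i(t,v)&=k_j(s,1+r-s)\,k_i(r-s-t,1+t)\,v\\
&=\psi_i\big(s+t,k_j(s,1+t)v\big)+(r-s-t)_j\,\psi_i(t,v)-s_i\,\psi_j(t,v).
\end{align*}
Therefore
$$D_j(s)\psi_i(t,v)=\psi_i\big(s+t,k_j(s,1+t)v\big)-(1+t_j)\psi_i(t,v)-s_i\,\psi_j(t,v).$$
All coefficients of the right side with respect to $s$ and $t$ lie in $U$. Thus $U$ is an $L$-submodule.

\medskip
\emph{Step 3: the map $\pi$.} Let $\pi:U\to N$ be evaluation at $r=0$. It is onto, because $\psi_i(0,v)=f_i(r)v$ is sent to $v$. By \eqref{tw}, the operator $(1+s)^{-E}$ is the substitution $p\mapsto(1+s)p$. Regarding $\varphi\in U$ as a function of $p$, we get
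\begin{align*}
\pi\Big((1+s)^{-E}\big(1+D_j(s)\big)\varphi\Big)
&=\Big(\big(X_j(s)+1-p_j+s_j\big)\varphi\Big)\Big|_{p=1+s}\\
&=k_j(s,1)\,\varphi(1)=f_j(s)\,\pi(\varphi).
\end{align*}
This is the required intertwining property. Finally, an endomorphism of $N$ commuting with the $f_j(s)$ acts on $N[[r]]$ coefficientwise. It preserves $U$ and commutes with $L$ and with $\pi$. Applying this to $\eta_1,\dots,\eta_n$ completes the proof. \qed

\section{The zero weight space}

In this section $\Lambda=\Gamma$. Theorem \ref{T2} describes a module away from the weight $0$, and we have to determine how $M_0$ can be attached.

For $N\in\cH$, let $Z(N)$ be the space of families $\alpha=(\alpha_j(t))$ of vectors of $N$, indexed by $1\le j\le n$ and $t\in\Gamma^\times$, such that
\begin{equation}\label{Z}
K_i(s+t,t)\alpha_j(t)-K_j(s+t,s)\alpha_i(s)=t_i\,\alpha_j(s+t)-s_j\,\alpha_i(s+t).
\end{equation}
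Let $C(N)$ be the space spanned by symbols $[v]_{j,s}$, linear in $v\in N$, with $s\in\Gamma^\times$ and with the relations
\begin{equation}\label{Cc}
[K_j(-s,-s-t)v]_{i,s}-[K_i(-t,-s-t)v]_{j,t}=t_i[v]_{j,s+t}-s_j[v]_{i,s+t}.
\end{equation}
Both \eqref{Z} and \eqref{Cc} are imposed whenever $s,t,s+t\in\Gamma^\times$.

These spaces are finite-dimensional. Indeed, let $\|\cdot\|$ be the $\ell^1$-norm with respect to a basis of $\Gamma$. Any $r\in\Gamma$ with $\|r\|\ge3$ is a sum $s+t$ with $\|s\|=1$ and $\|t\|=\|r\|-1$, and then $t_j-s_j\ne0$ by \eqref{gen}. Taking $i=j$, we see that $\alpha\in Z(N)$ is determined by its values for $\|t\|\le2$. In the same way $C(N)$ is spanned by the symbols with $\|s\|\le2$.

Next we define a natural map $T:C(N)\to Z(N)$. Write $N$ as a quotient of $U\in\cL$. By \eqref{Kjet}, the function $\kappa\mapsto K_i(\nu,\kappa)K_j(\kappa,\mu)$ on $\Gamma^\times$ is a polynomial on $U$, and hence on $N$. Let $T_{ij}(\nu,\mu)$ be the value of this polynomial at $\kappa=0$, and put
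$$\big(T[v]_{j,s}\big)_i(t)=T_{ij}(t,-s)\,v.$$
For $N=U$, the operator $T_{ij}(\nu,\mu)$ is the composition $d_i(\nu)d_j(-\mu)$ in $J(U)$, written in the bases of \eqref{Kjet}. So $T$ respects \eqref{Cc}, and its values satisfy \eqref{Z}. These identities pass to the quotient $N$.

\medskip
\noindent{\bf Definition.} A \emph{gluing datum} consists of an object $N\in\cH$, a finite-dimensional space $X$, and linear maps
$$C(N)\xrightarrow{\ b\ }X\xrightarrow{\ a\ }Z(N),\qquad ab=T.$$
For $n=1$ we also require $\Theta_2=2\Theta_1$, where, omitting the index $j$,
$$\Theta_t\,x=b\,[a(x)(t)]_{-t}-b\,[a(x)(-t)]_{t},\qquad x\in X.$$
A morphism of gluing data is a morphism $N\to N'$ together with a linear map $X\to X'$, compatible with $a$ and $b$.

\medskip
Given such a datum, let $M_0=X$ and $M_\mu=N$ for $\mu\in\Gamma^\times$. For $s\ne0$, let $d_j(s)$ act by \eqref{K} between non-zero weights, and by
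\begin{equation}\label{act0}
d_j(s)x=a(x)_j(s)\quad(x\in M_0),\qquad d_j(s)v=b\,[v]_{j,s}\quad(v\in M_{-s}).
\end{equation}

\begin{theorem}\label{T4}
{\rm(a)} These formulas extend uniquely to an action of $W$ on $M=\bigoplus M_\mu$. They give an equivalence between the category of gluing data and $\cC_\Gamma$.

{\rm(b)} We have $M^W=\ker a$ and $M/WM=\operatorname{coker}b$. The full subcategory of $\cC_\Gamma$ formed by the modules with $M^W=0$ and $WM=M$ is equivalent to $\cH$.
\end{theorem}

The point of (a) is that the commutator relations between operators from $M_0$ to $M_0$ hold automatically, with one exception for $n=1$. This follows from a presentation of $W$. Let $W(s)$ be the span of $d_1(s),\dots,d_n(s)$.

\begin{lemma}\label{pres}
Let $\fk$ be the Lie algebra generated by the spaces $W(s)$, $s\in\Gamma^\times$, with those relations \eqref{br} in which $s,t,s+t\ne0$. If $n\ge2$, then $\fk\cong W$. If $n=1$, then $c=[d(-2),d(2)]-2[d(-1),d(1)]$ is central in $\fk$, and $\fk/\C c\cong W$.
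\end{lemma}

\begin{proof}
The algebra $\fk$ is $\Gamma$-graded and maps onto $W$. If $s\ne t$ and $s,t,s+t\ne0$, then $[W(s),W(t)]=W(s+t)$. Hence $\fk$ is perfect, and it is still generated by the $W(r)$ when finitely many $r$ are omitted.

Let $y=[\xi,\zeta]\in\fk$ with $\xi\in W(s)$, $\zeta\in W(-s)$, and let $\sum y_jd_j(0)$ be its image in $W$. For $r\ne0,\pm s$, the Jacobi identity and the defining relations show that $\operatorname{ad}y$ acts on $W(r)$ by the scalar $\sum y_jr_j$. Since these spaces generate $\fk$, the derivation $\operatorname{ad}y$ acts by $\sum y_jr_j$ in every degree $r$.

It follows that $\fk$ is spanned by the $W(r)$ and the elements $y$. The kernel of $\fk\to W$ therefore lies in degree $0$ and is central. So $\fk$ is a perfect central extension of $W$, and (F5) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(a) Start with a gluing datum, and consider \eqref{br} on $M_\mu$ for $s,t\ne0$. Suppose first that $\mu\ne0$ and $\mu+s+t\ne0$. Since $ab=T$, a composition passing through $M_0$ is one of the operators $T_{ij}$. So the relation is inherited from $J(U)$, where $N$ is a quotient of $U$. This includes the case $s+t=0$, if $d_j(0)$ is read as $\mu_j+\eta_j$. Now suppose that $s+t\ne0$. For $\mu=0$ the relation is \eqref{Z}, and for $\mu+s+t=0$ it follows from \eqref{Cc}.

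Thus $M$ is a $\fk$-module. For $n=1$ the element $c$ vanishes in non-zero weights by the above, and it acts on $X$ as $\Theta_2-2\Theta_1=0$. By Lemma \ref{pres}, $M$ is a graded $W$-module, and $d_j(0)$ acts on $M_\mu$ as $\mu_j+\eta_j$ for $\mu\ne0$.

We must check that $d_j(0)$ is nilpotent on $X$. The operator which equals $d_j(0)-\mu_j$ on each $M_\mu$ commutes with $W$. The image of a high power of it is a submodule contained in $X$. Such a submodule is annihilated by all $W(s)$ with $s\ne0$, hence by $d_j(0)$. So $M\in\cC_\Gamma$.

A homomorphism between two such modules is a graded map commuting with the $d_j(s)$, $s\ne0$. By Theorem \ref{T2}(b) and \eqref{act0}, it is the same thing as a morphism of gluing data.

Conversely, let $M\in\cC_\Gamma$. Take $J(U)\to M$ and $N$ as in the proof of Theorem \ref{T2}(a), and put $X=M_0$. The formulas \eqref{act0} define maps $a$ and $b$. Compositions through $M_0$ are induced by those in $J(U)$, so $ab=T$. For $n=1$ the condition $\Theta_2=2\Theta_1$ holds because $c=0$ in $W$. Hence $M$ comes from a gluing datum.

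(b) The two formulas follow from \eqref{act0}, since the $W(s)$ with $s\ne0$ generate $W$, and $d_j(0)$ is invertible in non-zero weights. If $a$ is injective and $b$ is surjective, then $X$ is canonically the image of $T$, which depends functorially on $N$. It remains to note that for $n=1$ the extra condition is automatic when $a$ is injective. Indeed, $c$ is central in $\fk$ and vanishes in non-zero weights, so $a(cx)=0$ for all $x\in X$.
\end{proof}

Since $[d_j(-s),d_j(s)]=2s_jd_j(0)$, the weight modules correspond to the data in which $\eta=0$ and these commutators vanish on $X$.

We finish by showing that the infinite system \eqref{Z} reduces to a finite one. Let $\fg$ be the direct sum of $L$ and the abelian Lie algebra with basis $\eta_1,\dots,\eta_n$, and put $Y_j(t)=\eta_j+D_j(t)$. An object $U\in\cL$ is a $\fg$-module. A cocycle $\sigma\in Z^1(\fg,U)$ makes $U\oplus\C$ an $L$-module. Hence it vanishes on $z^\beta\pa_j$ once $|\beta|$ exceeds a bound depending only on $U$, and $Z^1(\fg,U)$ is given by a finite linear system.

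\begin{theorem}\label{T5}
Every $N\in\cH$ embeds into the restriction of some $U\in\cL$. For any such embedding, the formula $\alpha_j(t)=g(t)^{-1}\sigma(Y_j(t))$ identifies $Z(N)$ with
$$\big\{\sigma\in Z^1(\fg,U)\ \big|\ \sigma(Y_j(t))\in g(t)N\ \text{ for all }j\text{ and all }t\in\Gamma\text{ with }0<\|t\|\le2\big\}.$$
\end{theorem}

\begin{proof}
The categories $\cH$ and $\cL$ do not depend on the coset. For a non-integral coset, $M(N)$ embeds into some $J(U)\cong M(U)$ by Lemma \ref{cover}(c). Theorem \ref{T3} then gives $N\subset U$.

An element of $Z(U)$ lies in $Z(N)$ exactly when its image in $Z(U/N)$ vanishes, and this can be tested on $\|t\|\le2$. So we may assume that $N=U$. By \eqref{Kjet}, in terms of $\tilde\alpha_j(t)=g(t)\alpha_j(t)$ the system \eqref{Z} reads
\begin{equation}\label{Z2}
\big(t_i+Y_i(s)\big)\tilde\alpha_j(t)-\big(s_j+Y_j(t)\big)\tilde\alpha_i(s)=t_i\,\tilde\alpha_j(s+t)-s_j\,\tilde\alpha_i(s+t).
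\end{equation}
A family of polynomials $\tilde\alpha_j$ has the form $\sigma(Y_j(t))$ for a unique linear map $\sigma:\fg\to U$ vanishing on almost all $z^\beta\pa_j$. The series $Y_j$ satisfy \eqref{DD}, so for such a family \eqref{Z2} is the cocycle condition on $\sigma$. It remains to show that every solution of \eqref{Z2} is polynomial.

Let $M$ be the module of the datum with $X=Z(U)$, $a={\rm id}$ and $b=T$. It has no invariants, so it embeds into a jet module. Hence, for fixed $\nu\in\Gamma^\times$ and $\alpha\in M_0$, the vector $d_j(\nu-t)d_j(t)\alpha$ depends polynomially on $t$. In other words,
$$P(\nu,t)=\big(t_j+Y_j(\nu-t)\big)\tilde\alpha_j(t)$$
is a polynomial in $t\in\Gamma^\times$ for each $\nu$. For each $t$ it is a polynomial in $\nu$, of degree bounded independently of $t$. By interpolation in $\nu$, it is a polynomial in $(\nu,t)$.

Setting $\nu=t$, we see that $\tilde\alpha_j(t)=(t_j+\eta_j)^{-1}P(t,t)$ is a rational function whose only possible pole is along $t_j=0$. Now \eqref{Z2} with $i=j$ is an identity of rational functions. Its right side is $(t_j-s_j)\tilde\alpha_j(s+t)$, and its left side has no pole along $s_j+t_j=0$. Therefore $\tilde\alpha_j$ is a polynomial.
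\end{proof}

\noindent{\bf Remark.} Theorem \ref{T5} also computes $C(N)$. Let $M$ be a module attached to $N$, and let $N'$ be the object which Theorem \ref{T2} attaches to the graded dual of $M$. Transposing \eqref{Cc} gives \eqref{Z} for $N'$, so $C(N)^*\cong Z(N')$.

\end{document}
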